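# A short proof of the local law of large numbers for orthogonal polynomial ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every orthogonal polynomial ensemble, the linear statistic of a bounded rational function of degree $d$ satisfies Hoeffding's inequality for $d$ independent variables. The proof is a dimension count. We use it to give a short proof of the local law of large numbers of Breuer and Duits. The argument needs no cumulant expansion, Nevai condition, sine-kernel universality or Christoffel function asymptotics. It also gives a stronger tail bound under a weaker hypothesis.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R$ with finite moments and at least $n$ points in its support. Its *orthogonal polynomial ensemble* of size $n$ is the probability measure on $\mathbb R^n$ proportional to
$$\prod_{i<j}(x_i-x_j)^2\,d\mu(x_1)\cdots d\mu(x_n).$$
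Fix $x_*\in\mathbb R$ and $0<\alpha<1$. For a bounded real Borel function $f$, put
$$X_f=\sum_{j=1}^n f(x_j),\qquad S_n(f)=\sum_{j=1}^n f\big(n^\alpha(x_j-x_*)\big),\qquad N=n^{1-\alpha}.$$

Let $p_n=\gamma_nx^n+\cdots$, with $\gamma_n>0$, be the orthonormal polynomials of $\mu$. If $E=\operatorname{supp}\mu$ is compact, $\mu$ is called *regular* when $\gamma_n^{1/n}\to1/\operatorname{cap}E$. We write $\nu$ for the equilibrium measure of $E$. In the interior of $E$ it has a continuous density, denoted by $\rho$.

### Previous results

The following is the main theorem of Breuer and Duits [BD14, Theorem 1.3]. We use the numbering of the January 2013 arXiv version.

**Theorem (Breuer–Duits).** *Let $\mu$ be regular with compact support $E$, and let $I\ni x_*$ be a closed interval in the interior of $E$. Suppose that $\mu$ is absolutely continuous near $I$, with a density that is continuous and positive at each point of $I$. Let $f$ be bounded and compactly supported, with finitely many discontinuities. Then for every $\varepsilon>0$ and all large $n$,*
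$$\mathbb P\big(|S_n(f)-\mathbb ES_n(f)|\ge\varepsilon N\big)\le 2e^{-\varepsilon N/(6\|f\|_\infty)},\tag{1}$$
*and almost surely*
$$\frac{S_n(f)}N-n^\alpha\int f\big(n^\alpha(x-x_*)\big)\,d\nu(x)\longrightarrow0.\tag{2}$$

In [BD14] the integral is taken over $I$. This is the same for large $n$ when $x_*$ is interior to $I$, as the proof there assumes.

The original proof has four ingredients:

1. a Bernstein-type inequality, obtained by bounding every term in the expansion of a Fredholm determinant;
2. Totik's asymptotics for Christoffel functions [T00];
3. uniform sine-kernel universality [L09, S08, T09];
4. a scaled Nevai condition, deduced from 2 and 3, which gives $\operatorname{Var}S_n(f)=o(N)$.

I know of no other proof in this generality. Ingredient 1 was extended in [BGST24], and ingredient 3 has a newer proof through Weyl functions [ELS21]. Świderski [Ś24] follows the same route to global laws for measures with unbounded support. Mesoscopic central limit theorems are known under further hypotheses on the recurrence coefficients [BD16].

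### What is new

We prove the following statement without any of the four ingredients.

**Theorem 1.** *Let $\mu$ be regular with compact support. Suppose that $x_*$ is an interior point of a compact interval $J$ and that, for some $b,\kappa>0$,*
$$\mu(J')\ge b\,|J'|^\kappa\quad\text{for every closed interval }J'\subset J.\tag{3}$$
*Let $f$ be a compactly supported, Riemann integrable Borel function. Then*
$$\frac{\mathbb ES_n(f)}N\longrightarrow\rho(x_*)\int f(s)\,ds,\tag{4}$$
*and for every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,*
$$\mathbb P\big(|S_n(f)-\mathbb ES_n(f)|\ge\varepsilon N\big)\le2e^{-cN^2}.\tag{5}$$

This contains the Breuer–Duits theorem. Their density is bounded below near $x_*$, so (3) holds with $\kappa=1$. Since $N\to\infty$, (5) implies (1). By (4), (5) and the Borel–Cantelli lemma, $S_n(f)/N\to\rho(x_*)\int f$ almost surely. The second term in (2) has the same limit because $\rho$ is continuous.

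The exponent improves from order $N$ to order $N^2$, and $\mu$ need not be absolutely continuous anywhere.

Sections 2–4 contain the whole proof. Section 5, which is not needed for Theorem 1, recovers the global law, the law for varying measures and the general concentration inequality of [BD14].

### Classical facts used

We use the mean and variance formulas for determinantal processes, the Christoffel–Darboux formula, Poisson integrals, and the following three facts.

* **Markov's inequality.** If $\deg p\le n$, then $\max_J|p'|\le 2n^2|J|^{-1}\max_J|p|$.
* **Frostman's theorem.** If $\operatorname{cap}E>0$, the function $g(z)=\int\log|z-t|\,d\nu(t)-\log\operatorname{cap}E$ vanishes on $E$ outside a set of capacity zero, hence Lebesgue-almost everywhere on $E$.
* **Global distribution of zeros.** The zeros $\xi_1,\dots,\xi_n$ of $p_n$ are simple and lie in the convex hull of $E$. If $\mu$ is regular and $\operatorname{cap}E>0$, then $\frac1n\sum_j\delta_{\xi_j}\to\nu$ weakly ([ST92]; [S07, Theorem 1.7]).

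The last fact is the only asymptotic input, and it concerns only the macroscopic scale.

Several devices below are borrowed. Exponential tilting is the usual proof of Hoeffding's lemma, and was used for log-gases in [J98]. Linear combinations of Poisson kernels serve as test functions in [BD16]. Simon [S09] compares the mean density with the zeros through traces, on the macroscopic scale. Passing from bounds on a potential to the distribution of zeros is the method of Erdős–Turán discrepancy theory; see [BM93]. I have not found Lemma 2 in the literature.

## 2. Hoeffding's inequality for rational functions

Let $V\subset L^2(\mu)$ be the space of complex polynomials of degree less than $n$, and let $\Pi$ be the orthogonal projection onto $V$. The ensemble is the determinantal process with kernel $\Pi$. Thus $\mathbb EX_f=\operatorname{Tr}(f\Pi)$ and $\operatorname{Var}X_f=\operatorname{Tr}(f^2\Pi)-\operatorname{Tr}(f\Pi f\Pi)$. For any orthonormal basis $e_1,\dots,e_n$ of $V$, the latter formula reads
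$$\operatorname{Var}X_f=\sum_{j=1}^n\big(\|fe_j\|^2-\|\Pi fe_j\|^2\big)=\sum_{j=1}^n\operatorname{dist}(fe_j,V)^2.\tag{6}$$

**Lemma 2.** *Let $r=A/B$, where $A,B$ are real polynomials, $\deg A\le\deg B\le d$, and $B$ has no real zeros. Suppose $|r|\le M$ on $\mathbb R$. Then for every $\mu$, every $n$, every $u>0$ and either sign,*
$$\operatorname{Var}X_r\le dM^2,\qquad \mathbb P\big(\pm(X_r-\mathbb EX_r)\ge u\big)\le e^{-u^2/(2dM^2)}.$$

*Proof.* The multiples of $B$ in $V$ form a subspace $W$ of codimension at most $d$, and $rW\subset V$. Choose an orthonormal basis of $V$ that extends one of $W$. Then at most $d$ terms of (6) are nonzero, and each is at most $M^2$. This proves the variance bound.

Let $\psi(t)=\log\mathbb Ee^{t(X_r-\mathbb EX_r)}$, so that $\psi(0)=\psi'(0)=0$. The second derivative $\psi''(t)$ is the variance of $X_r$ under the law reweighted by $e^{tX_r}=\prod_je^{tr(x_j)}$. That law is again an orthogonal polynomial ensemble, namely the one of the normalized measure $e^{tr}\mu$. The variance bound holds for every measure, so $\psi''\le dM^2$ and $\psi(t)\le dM^2t^2/2$ for all real $t$. Finally, apply Chernoff's bound $e^{-tu+\psi(\pm t)}$ with $t=u/(dM^2)$. ∎

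The substitution $s=n^\alpha(x-x_*)$ changes neither $d$ nor $M$. Hence Lemma 2 holds for $S_n(r)$ with the same constants, at every scale.

## 3. Reduction to the mean of a Poisson kernel

For $\operatorname{Im}z>0$ and $x\in\mathbb R$, let
$$k_z(x)=\operatorname{Im}\frac1{x-z}=\frac{\operatorname{Im}z}{|x-z|^2},\qquad\text{so that}\quad\int k_z(x)\,dx=\pi.$$

**Proposition 3.** *Let $\mu$ be arbitrary, and allow it to depend on $n$. Suppose there is a number $\rho_*$ such that, for each fixed $\zeta$ with $\operatorname{Im}\zeta>0$,*
$$\frac1n\,\mathbb EX_{k_{z_n}}\longrightarrow\pi\rho_*,\qquad\text{where } z_n=x_*+n^{-\alpha}\zeta.\tag{7}$$
*Then (4), with $\rho_*$ in place of $\rho(x_*)$, and (5) hold for every $f$ as in Theorem 1.*

*Proof.* Let $\mathcal R$ be the real linear span of the functions $k_\zeta$. Lemma 2 applies to its elements. Since $S_n(k_\zeta)/N=X_{k_{z_n}}/n$, hypothesis (7) says that (4) holds on $\mathcal R$.

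We claim that for every $\delta>0$ there are $r_\pm\in\mathcal R$ with
$$r_-\le f\le r_+\ \text{ on }\mathbb R,\qquad\int(r_+-r_-)\,ds<\delta.\tag{8}$$
By Riemann integrability, it suffices to prove this for continuous $f$ of compact support. Put $\omega=\frac{s-i}{s+i}$ and $a=\frac{\zeta-i}{\zeta+i}$. Then $(1+s^2)f(s)$ is a continuous function of $\omega$ on the unit circle, and
$$(1+s^2)k_\zeta(s)=\frac{1-|a|^2}{|\omega-a|^2}$$
is the Poisson kernel of the disc. A continuous function on the circle is a uniform limit of its Poisson integrals, and hence of their Riemann sums. So for every $\theta>0$ there is $r\in\mathcal R$ with $|f-r|\le\theta/(1+s^2)=\theta k_i$. Taking $r_\pm=r\pm\theta k_i$ with $2\pi\theta<\delta$ proves (8).

Since $S_n(r_-)\le S_n(f)\le S_n(r_+)$ and $\delta$ is arbitrary, (4) holds for $f$.

Now fix $\delta$ with $\rho_*\delta<\varepsilon/2$. For large $n$ we have $\mathbb ES_n(r_+)-\mathbb ES_n(r_-)\le\varepsilon N/2$. The event in (5) then forces
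$$S_n(r_+)-\mathbb ES_n(r_+)\ge\frac{\varepsilon N}2\qquad\text{or}\qquad S_n(r_-)-\mathbb ES_n(r_-)\le-\frac{\varepsilon N}2.$$
Lemma 2 gives (5) with $c=\varepsilon^2/(8dM^2)$, where $d$ and $M$ bound the degrees and the sup norms of $r_\pm$. ∎

## 4. Proof of Theorem 1

It remains to verify (7) with $\rho_*=\rho(x_*)$. Note that (3) implies $J\subset E$. Below, $n\ge2$, and $C$ denotes constants independent of $n$.

### Step 1. The mean is close to a sum over the zeros

We show that
$$\Big|\mathbb EX_{k_z}-\sum_{j=1}^nk_z(\xi_j)\Big|\le\frac2{\operatorname{Im}z}.\tag{9}$$
Define operators on $V$ by $Tv=\Pi(xv)$ and $Gv=\Pi\big(v/(x-z)\big)$. The operator $T$ is self-adjoint. Since $\Pi p_n=0$, it has eigenvectors $p_n/(x-\xi_j)$ with eigenvalues $\xi_j$. The difference in (9) is therefore the imaginary part of $\operatorname{Tr}\big(G-(T-z)^{-1}\big)$.

Both $G$ and $(T-z)^{-1}$ have norm at most $1/\operatorname{Im}z$, and both send $(x-z)q$ to $q$ whenever $\deg q\le n-2$. Their difference thus has rank at most one and norm at most $2/\operatorname{Im}z$. This proves (9).

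### Step 2. Just above $J$, $|p_n|$ lies between two powers of $n$

We show that
$$\big|\log|p_n(x+in^{-2})|\big|\le C\log n\qquad(x\in J).\tag{10}$$

For the upper bound, let $m=\max_J|p_n|$. By Markov's inequality, $|p_n|\ge m/2$ on a subinterval of $J$ of length $|J|/(4n^2)$. Since $\int p_n^2\,d\mu=1$, hypothesis (3) gives $m\le Cn^\kappa$. Iterating Markov's inequality gives $|p_n^{(\ell)}|\le(2n^2/|J|)^\ell m$ on $J$. By Taylor's formula, $|p_n(x+in^{-2})|\le e^{2/|J|}m\le Cn^\kappa$.

The lower bound is standard (compare [S07, Proposition 2.2]). The Christoffel–Darboux formula gives
$$\operatorname{Im}z\sum_{j<n}|p_j(z)|^2=a_n\operatorname{Im}\big(p_n(z)\overline{p_{n-1}(z)}\big),\qquad 0<a_n=\int xp_np_{n-1}\,d\mu\le\max_E|x|.$$
The sum is at least $\max(1,|p_{n-1}(z)|^2)\ge|p_{n-1}(z)|$. Hence $|p_n(z)|\ge\operatorname{Im}z/\max_E|x|$, and (10) follows.

### Step 3. Poisson's formula

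Let $\nu_n$ be the uniform probability measure on the points $\xi_j-in^{-2}$, and set
$$u_n(z)=\frac1n\log|p_n(z+in^{-2})|-g(z)=\log\big(\gamma_n^{1/n}\operatorname{cap}E\big)+\int\log|z-t|\,d(\nu_n-\nu)(t).$$
On the real line this function satisfies
$$|u_n|\le\frac{C\log n}n\ \text{ a.e. on }J,\qquad\qquad \delta_n:=\int_{\mathbb R}\frac{|u_n(x)|}{1+x^2}\,dx\longrightarrow0.\tag{11}$$

The first statement follows from (10) and Frostman's theorem. For the second, fix $\theta>0$ and replace $\log|x-t|$ by $\log\max(|x-t|,\theta)$ in the formula for $u_n$. This changes $u_n$ by at most $4\theta$ in $L^1(dx)$, because $\int\log^+(\theta/|x-t|)\,dx\le2\theta$ for all $t\in\mathbb C$. The modified functions tend to zero pointwise, since $\mu$ is regular and $\nu_n\to\nu$ weakly, with supports in a fixed compact set. They are bounded in absolute value by $C_\theta\log(2+|x|)$. Dominated convergence gives $\limsup\delta_n\le4\theta$, and $\theta$ is arbitrary.

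For $\operatorname{Im}z>0\ge\operatorname{Im}t$, Poisson's formula reads $\log|z-t|=\frac1\pi\int k_z(x)\log|x-t|\,dx$. Integrating in $t$ gives
$$u_n(z)=\frac1\pi\int_{\mathbb R}k_z(x)u_n(x)\,dx.$$
Differentiate in $y=\operatorname{Im}z$ and use $|\partial_yk_z(x)|\le|x-z|^{-2}$. For $z$ in a fixed small neighbourhood of $x_*$, with $y>0$, (11) gives
$$|\partial_yu_n(z)|\le\frac1\pi\int_{\mathbb R}\frac{|u_n(x)|}{|x-z|^2}\,dx\le\frac{C\log n}{ny}+C\delta_n.\tag{12}$$
Here we used $\int|x-z|^{-2}dx=\pi/y$ for the part over $J$, and $|x-z|^{-2}\le C/(1+x^2)$ for $x\notin J$.

Take $z=z_n':=z_n-in^{-2}$. Then $ny\sim n^{1-\alpha}\operatorname{Im}\zeta$, so the right side of (12) tends to zero. Since $\partial_y\log|z-t|=k_z(t)$ for real $t$, this says that
$$\frac1n\sum_{j=1}^nk_{z_n}(\xi_j)-\int k_{z_n'}\,d\nu\longrightarrow0.$$
The integral tends to $\pi\rho(x_*)$, because $z_n'\to x_*$ and $\nu$ has a continuous density near $x_*$. By (9), the first term differs from $\frac1n\mathbb EX_{k_{z_n}}$ by at most $2/(N\operatorname{Im}\zeta)$. This proves (7), and Proposition 3 gives Theorem 1. ∎

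## 5. Further consequences

### The global law

For any bounded $f$, each of the $n$ terms in (6) is at most $\|f\|_\infty^2$. The tilting argument of Lemma 2 therefore gives
$$\mathbb P\big(|X_f-\mathbb EX_f|\ge u\big)\le2e^{-u^2/(2n\|f\|_\infty^2)}$$
for every $\mu$. This implies the inequalities of [BD14, Theorems 1.1 and 1.2]. The almost sure convergence in their Theorem 1.1 follows by Borel–Cantelli. For discrete determinantal processes, bounds of this form were proved by Pemantle and Peres [PP14].

### Varying measures

Let $K_n$ be the kernel of $\Pi$ for a measure $\mu_n$. Suppose that $d\mu_n=w_n\,dx$ on a compact neighbourhood $U$ of $x_*$, and that $K_n(x,x)w_n(x)/n$ converges uniformly on $U$ to a continuous function $\rho$. The measure $n^{-1}K_n(x,x)\,d\mu_n$ has mass one, and $k_{z_n}\to0$ uniformly outside $U$. Hence
$$\frac1n\mathbb EX_{k_{z_n}}=\int_Uk_{z_n}(x)\rho(x)\,dx+o(1)\longrightarrow\pi\rho(x_*),$$
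and Proposition 3 gives (4) and (5). This proves [BD14, Theorem 5.8] without its hypothesis of sine-kernel universality.

### The general concentration inequality

Consider the determinantal process of the projection onto any finite-dimensional subspace $V$ of any $L^2(\lambda)$, and let $f$ be bounded. Formula (6) still holds. Tilting by $e^{tX_f}$ keeps $V$ and replaces $\lambda$ by $e^{tf}\lambda$; a subscript $t$ will refer to this measure. Choose a basis of $V$ that is orthonormal for $\lambda$ and orthogonal for $e^{tf}\lambda$. With $\psi(t)=\log\mathbb Ee^{t(X_f-\mathbb EX_f)}$ and $v=\operatorname{Var}X_f$,
$$\psi''(t)=\sum_j\frac{\operatorname{dist}_t(fe_j,V)^2}{\|e_j\|_t^2}\le e^{2|t|\|f\|_\infty}\,v,$$
because squared norms change by at most a factor $e^{|t|\|f\|_\infty}$ in either direction.

Since $e^{2/3}<2$, we get $\psi(t)\le vt^2$ for $|t|\le1/(3\|f\|_\infty)$. For $v>0$, Chernoff's bound with $t=\min\{u/(2v),\,1/(3\|f\|_\infty)\}$ yields
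$$\mathbb P\big(|X_f-\mathbb EX_f|\ge u\big)\le2\exp\Big(-\min\Big\{\frac{u^2}{4v},\frac u{6\|f\|_\infty}\Big\}\Big).$$
This is [BD14, Theorem 3.1], with its universal constant equal to $1$.

### Bounded variance at all scales

Breuer and Duits expected Lipschitz statistics to have bounded variance at all scales under very general conditions [BD14, §1]. For compactly supported test functions, no condition on $\mu$ is needed.

Let $f$ be Lipschitz with compact support, and put $h(s)=1/(s-i)$. The map $h$ is a diffeomorphism of $\mathbb R\cup\{\infty\}$ onto a circle, so $|f(s)-f(s')|\le L|h(s)-h(s')|$ for some $L=L(f)$. As in [BD16, Proposition 5.1], the identity
$$\operatorname{Var}X_f=\tfrac12\iint(f(x)-f(y))^2K_n(x,y)^2\,d\mu(x)\,d\mu(y)$$
gives
$$\operatorname{Var}S_n(f)\le L^2\big(\operatorname{Var}S_n(\operatorname{Re}h)+\operatorname{Var}S_n(\operatorname{Im}h)\big).$$
Lemma 2 applies to $\operatorname{Re}h$ and to $\operatorname{Im}h-\frac12$ with $d=2$ and $M=\frac12$. Hence $\operatorname{Var}S_n(f)\le L^2$ for every $\mu$, $n$, $\alpha$ and $x_*$.
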